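\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}

\title[Persistence in a shifting environment]{A short proof of the persistence criterion for non-local dispersal in a shifting environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the non-local equation
$$
\partial_t U(t,x)=J\star U(t,x)-U(t,x)+f(x-ct,U(t,x)),\qquad t>0,\ x\in\R,
$$
in which $J$ is a dispersal kernel and $f$ is a KPP non-linearity describing a bounded niche that travels at speed $c\neq0$. For compactly supported $J$, Coville proved that a positive travelling profile exists exactly when the generalised principal eigenvalue $\lambda_p$ of the linearised problem is negative, that this profile is then unique and attracts every non-trivial solution uniformly, and that the population dies out when $\lambda_p\ge0$. We give a short, self-contained proof of the whole theorem. It rests on the comparison principle and on the effect of adding a small constant to a profile. It uses no eigenfunction, adjoint problem, approximation by bounded domains or regularisation. It also needs no condition on the tail of $J$, so the criterion holds for fat-tailed kernels as well.
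\end{abstract}

\maketitle

\section{Introduction}

A changing climate displaces the region in which a species can reproduce, and the species survives only if it disperses well enough to follow. When individuals can travel far in a single step, as seeds do, a standard model for the population density $U$ is
\begin{equation}\label{eq-dyn}
\partial_t U(t,x)=J\star U(t,x)-U(t,x)+f(x-ct,U(t,x))\quad\text{for } t>0,\ x\in\R.
\end{equation}
Here $J$ is the distribution of the jumps, $f$ is the growth term and $c$ is the speed of the habitat. On the kernel we assume that
\begin{gather}
J\in C(\R)\cap L^1(\R),\qquad J\ge0,\qquad \int_\R J=1,\tag{H1}\label{H1}\\
J(0)>0.\tag{H2}\label{H2}
\end{gather}
The growth term is of KPP type:
\begin{equation}\tag{H3}\label{H3}
\begin{cases}
f\text{ and }\partial_sf\text{ are continuous on }\R\times[0,\infty),\text{ and } f(\cdot,0)\equiv0,\\
s\mapsto f(x,s)/s\text{ is strictly decreasing on }(0,\infty)\text{ for every }x,\\
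f(x,S(x))\le0\text{ on }\R\text{ for some bounded function }S>0.
\end{cases}
\end{equation}
Finally, the niche is bounded:
\begin{equation}\tag{H4}\label{H4}
\limsup_{|x|\to\infty}\frac{f(x,s)}{s}<0\quad\text{uniformly in }s>0.
\end{equation}
The basic example is the logistic term $s(a(x)-s)$, with $a$ continuous and $\limsup_{|x|\to\infty}a(x)<0$.

Set
$$
\M[\varphi]:=J\star\varphi-\varphi,\qquad \cL[\varphi]:=c\varphi'+\M[\varphi],\qquad a(x):=\partial_sf(x,0).
$$
In the frame of the habitat, the density $V(t,x):=U(t,x+ct)$ solves
\begin{equation}\label{eq-parab}
\partial_tV=\cL[V]+f(x,V)\quad\text{for }t>0,\ x\in\R,
\end{equation}
and the profiles that travel with the habitat are the solutions of
\begin{equation}\label{eq-stat}
\cL[u]+f(x,u)=0\quad\text{in }\R.
\end{equation}
We call \emph{steady state} a bounded non-negative $C^1$ solution of \eqref{eq-stat}. Persistence is decided by the generalised principal eigenvalue, defined in the manner of Berestycki, Nirenberg and Varadhan \cite{BNV} by
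\begin{equation}\label{eq-lp}
\lambda_p:=\sup\big\{\lambda\in\R\ \big|\ \exists\,\varphi\in C^1(\R),\ \varphi>0,\ \cL[\varphi]+a\varphi+\lambda\varphi\le0\text{ in }\R\big\}.
\end{equation}
The test functions may be unbounded, provided that $J\star\varphi$ is finite.

For local diffusion, criteria of this kind were obtained by Berestycki, Diekmann, Nagelkerke and Zegeling \cite{BDNZ} and by Berestycki and Rossi \cite{BR}. For \eqref{eq-dyn}, Berestycki, Coville and Vo \cite{BCV} treated the case $c=0$, and Li, Wang and Zhao \cite{LWZ} treated monotone habitats. De Leenheer, Shen and Zhang \cite{DSZ} studied a moving bounded niche for symmetric thin-tailed kernels and an explicit family of growth terms. The general criterion for compactly supported kernels is due to Coville \cite{Cov}, who builds on the linear theory of Coville and Hamel \cite{CH}. Since then, Tong and Zhou \cite{TZ} have extended the construction of eigenfunctions in \cite{CH} to kernels with super-exponential decay, and Flores-Sep\'ulveda, Nornberg and Quaas \cite{FNQ} have proved an analogue of Coville's theorem for the fractional Laplacian. Both works use principal eigenfunctions on bounded intervals and Harnack inequalities.

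Our purpose is to show that the criterion can be proved with no linear theory beyond the definition \eqref{eq-lp}.

\begin{theorem}\label{thm}
Assume \eqref{H1}--\eqref{H4} and let $c\ne0$. A positive steady state $u$ exists if and only if $\lambda_p<0$, and in that case the only steady states are $0$ and $u$. Moreover, let $U$ be the solution of \eqref{eq-dyn} with a non-negative initial datum $u_0\in C(\R)\cap L^\infty(\R)$. As $t\to\infty$,
\begin{itemize}
\item $\|U(t,\cdot)\|_\infty\to0$ if $\lambda_p\ge0$;
\item $\|U(t,\cdot)-u(\cdot-ct)\|_\infty\to0$ if $\lambda_p<0$ and $u_0\not\equiv0$.
\end{itemize}
\end{theorem}

For $J$ compactly supported and $c>0$, this is \cite[Theorem 1.1]{Cov}. Coville regarded the restriction on the support as technical, and obtained existence for small speeds and non-existence for large speeds for a class of symmetric fat-tailed kernels. Theorem \ref{thm} gives the sharp criterion with no symmetry or moment condition. To our knowledge this extension is new. We also do not use the Lipschitz conditions on $f(\cdot,s)$ and $\partial_sf(x,\cdot)$ that appear in \cite{Cov}.

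\begin{remark}
We have made explicit some conventions that are tacit in \cite{Cov}. The non-linearity is called smooth there, and of this we keep the continuity of $f$ and $\partial_sf$. The strict monotonicity of $f(x,s)/s$, the positivity of $S$ and the condition $u_0\not\equiv0$ are all used in the proofs of \cite{Cov}. So is the boundedness of solutions of \eqref{eq-stat}, without which the criterion fails (Remark \ref{rem-unbounded}). Nothing is lost by considering only $C^1$ solutions: since $c\ne0$, a bounded distributional solution of \eqref{eq-stat} agrees almost everywhere with a locally Lipschitz function, which is then $C^1$ by the equation.
\end{remark}

\subsection{Further comments}

In \cite{Cov}, the steady state is built by adding a small viscosity, solving on bounded intervals and passing to the limit twice, with control of the principal eigenvalues along the way. Uniqueness and the critical case $\lambda_p=0$ require a decaying eigenfunction of the adjoint operator. Uniform convergence is then obtained by a compactness argument. We replace all these steps by two observations.

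The first is that $\cL$ annihilates constants while $a$ is negative at infinity. Consequently, if $u$ is a positive steady state and $\eps>0$ is small, $u-\eps$ is a \emph{strict} sub-solution of the linearised equation, and it is \emph{negative} outside a compact set. Every test function in \eqref{eq-lp} has a multiple that touches $u-\eps$ from above, and this gives $\lambda_p<0$ directly, with no separate critical case. The same computation shows that $\theta(t)(u+\eps)$ and $(u-\eps)/\theta(t)$ are barriers on the whole line for an explicit function $\theta$. They give uniform convergence, and uniqueness follows.

The second is that a vanishing solution supplies its own test functions. The solution issued from a large constant decreases to a steady state. If that state is $0$, then, for the logistic non-linearity, the time averages of the solution are test functions in \eqref{eq-lp} and show that $\lambda_p\ge0$. The first observation transfers the resulting existence statement to any $f$ with the same linearisation.

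Several ingredients are classical. Monotone evolution from a super-solution goes back to Sattinger \cite{Sat} and is used for this model in \cite{DSZ,Cov}. Comparison with multiples of a solution is the method of Krasnosel'ski\u{\i} \cite{Kra} for sublinear problems. Combining it with a small additive constant in order to control infinity is a device from uniqueness proofs in unbounded domains; see \cite{BR} and \cite[Theorem 2.1]{Cov}. Trapping a solution between time-dependent deformations of a wave is in the spirit of Fife and McLeod \cite{FM}, and integrating a small solution in time to obtain a linear inequality is familiar in persistence theory \cite{ST}. Our contribution is the pair of strict inequalities in Lemma \ref{lem-key}, and the fact that, together with time averaging, they make the spectral theory unnecessary.

\medskip

Section \ref{s-cp} contains the comparison principle and its routine consequences, with proofs. The key inequalities are in Section \ref{s-key}. The condition $\lambda_p<0$ is shown to be sufficient in Section \ref{s-ex} and necessary in Section \ref{s-nonex}. Section \ref{s-long} deals with the long time behaviour and with uniqueness.

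\subsection{Notations}

\begin{itemize}
\item We put $g(x,s):=f(x,s)/s$ for $s>0$ and $g(x,s):=a(x)$ for $s\le0$, and we extend $f$ to $\R^2$ by $f(x,s)=s\,g(x,s)$. By \eqref{H3}, $g$ is continuous on $\R^2$, non-increasing in $s$, and strictly decreasing in $s\ge0$.
\item We fix positive constants $A,\nu,R,M_0$ such that
\begin{equation}\label{eq-g}
g(x,s)\le a(x)\le A\ \text{ on }\R^2,\qquad g(x,s)\le-\nu\ \text{ if }|x|\ge R\text{ or }s\ge M_0.
\end{equation}
To obtain them, take $R$ and $\nu$ from \eqref{H4}; then $a$ is bounded above by continuity. For $M_0>\sup S$ the function $g(\cdot,M_0)$ has a negative maximum on $[-R,R]$, and we decrease $\nu$ if needed.
\item Solutions, sub-solutions and super-solutions $V$ of \eqref{eq-parab} are continuous on $[0,\infty)\times\R$, bounded for bounded times, and such that $(t,x)\mapsto V(t,x-ct)$ has a continuous $t$-derivative. The term $\partial_tV-c\,\partial_xV$ is understood as this directional derivative. Sub-solutions satisfy \eqref{eq-parab} with $\le$, and super-solutions with $\ge$. They may change sign.
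\end{itemize}

\section{Comparison principles}\label{s-cp}

By \eqref{eq-g} and the monotonicity of $g$, the function $s\mapsto s(A-g(x,s))$ is non-decreasing on $\R$. In other words,
\begin{equation}\label{eq-onesided}
f(x,s)-f(x,s')\le A(s-s')\quad\text{whenever }s\ge s'.
\end{equation}

\begin{lemma}\label{lem-cp}
Let $V$ be a sub-solution and $W$ a super-solution of \eqref{eq-parab}. If $V\le W$ at $t=0$, then $V\le W$ for all $t\ge0$.
\end{lemma}

\begin{proof}
Let $w(t,x):=(V-W)(t,x-ct)$ and $m(t):=\sup_{[0,t]\times\R}\max\{w,0\}$. Wherever $w>0$, \eqref{eq-onesided} gives $\partial_tw\le J\star w+Aw\le(1+A)m(t)$. Integrating from the last time at which $w(\cdot,x)\le0$, we get $m(t)\le(1+A)\int_0^tm$. Hence $m\equiv0$ by Gr\"onwall's lemma.
\end{proof}

We next record the standard facts on the Cauchy problem.

\begin{lemma}\label{lem-cauchy}
Let $M\ge M_0$ and let $u_0\in C(\R)$ satisfy $0\le u_0\le M$. Then \eqref{eq-parab} has a unique solution $V$ with $V(0,\cdot)=u_0$, and $0\le V\le M$. If $u_0\not\equiv0$, then $V>0$ for $t>0$. In particular, a steady state is either positive or identically zero.
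\end{lemma}

\begin{proof}
We work with \eqref{eq-dyn}. Given a continuous $W:[0,\infty)\times\R\to[0,M]$, solve for each $x$ the ordinary differential equation
$$
\partial_tU=J\star W-U+f(x-ct,U),\qquad U(0,x)=u_0(x).
$$
The right-hand side is non-negative at $U=0$ and non-positive at $U=M$, so $U$ is again a continuous function with values in $[0,M]$. By \eqref{eq-onesided}, the map $W\mapsto U$ is a contraction of ratio $1/2$ for the norm $\sup e^{-(A+1)t}|W(t,x)|$. Its fixed point is a solution, which is unique by Lemma \ref{lem-cp}.

Let $u_0\not\equiv0$ and $t>0$. Since $\partial_tU\ge(g(x-ct,U)-1)U$, we have $U(t,x)>0$ wherever $u_0(x)>0$. If $U(t,x_0)=0$, then $\partial_tU(t,x_0)=0$, so $J\star U(t,x_0)=0$, and by \eqref{H2} $U(t,\cdot)$ vanishes near $x_0$. The zero set of $U(t,\cdot)$ is thus open, closed and different from $\R$, hence empty.
\end{proof}

The last lemma of this section says that solutions become small far from the niche.

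\begin{lemma}\label{lem-tail}
Let $V$ and $M$ be as in Lemma \ref{lem-cauchy}. For each $\eta>0$ there is $r>0$ such that
$$
V(t,x)\le\eta+Me^{-\nu t}\quad\text{for }t\ge0,\ |x|\ge r.
$$
In particular, every steady state tends to $0$ as $|x|\to\infty$.
\end{lemma}

\begin{proof}
Take $\zeta\in C^1_c(\R)$ with $0\le\zeta\le1$ and $\zeta=1$ on $[-R,R]$, and let $\zeta_n(x):=\zeta(x/n)$ for $n\ge1$. By dominated convergence,
$$
\|\cL[\zeta_n]\|_\infty\le\frac{|c|\,\|\zeta'\|_\infty}{n}+\int_\R J(y)\min\Big\{1,\frac{\|\zeta'\|_\infty|y|}{n}\Big\}\,dy\longrightarrow0.
$$
Fix $n$ such that $M\cL[\zeta_n]\le\nu\eta$, and put $W:=M\zeta_n+\eta+Me^{-\nu t}$. Since $W\ge M_0$ for $|x|\le R$, \eqref{eq-g} gives $f(x,W)\le-\nu W$ everywhere. Therefore
$$
\cL[W]+f(x,W)\le\nu\eta-\nu W\le-\nu Me^{-\nu t}=\partial_tW.
$$
By Lemma \ref{lem-cp}, $V\le W$, which is the desired bound outside the support of $\zeta_n$.
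\end{proof}

\section{Perturbation of a steady state by constants}\label{s-key}

Each of the remaining sections relies on the following lemma.

\begin{lemma}\label{lem-key}
Let $u$ be a positive steady state and let $k>1$. There is $\eps_0>0$ such that, for all $0<\eps\le\eps_0$ and $x\in\R$,
\begin{align}
\cL[u+\eps]+g(x,s)(u+\eps)&\le-\nu\eps&&\text{if }s\ge ku(x),\label{eq-plus}\\
\cL[u-\eps]+g(x,s)(u-\eps)&\ge\nu\eps&&\text{if }s\le u(x)/k.\label{eq-minus}
\end{align}
\end{lemma}

\begin{proof}
Since $\cL[1]=0$ and $\cL[u]=-g(x,u)u$, we have
$$
\cL[u\pm\eps]+g(x,s)(u\pm\eps)=\big(g(x,s)-g(x,u)\big)u\pm\eps\,g(x,s).
$$
The function
$$
d:=u\,\min\big\{g(x,u)-g(x,ku),\ g(x,u/k)-g(x,u)\big\}
$$
is continuous and positive on $\R$. As $g$ is non-increasing in $s$ and $g\le a$, the left-hand side of \eqref{eq-plus} is at most $-d+\eps a$, and that of \eqref{eq-minus} is at least $d-\eps a$. Both inequalities therefore follow from
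$$
d\ge\eps(a+\nu).
$$
This holds for $|x|\ge R$, where $a+\nu\le0$. It holds for $|x|\le R$ if $\eps\le\eps_0:=\min_{[-R,R]}d/(A+\nu)$.
\end{proof}

\begin{corollary}\label{cor-psi}
If a positive steady state exists, then there are $\delta>0$ and a bounded $\psi\in C^1(\R)$ such that
\begin{equation}\label{eq-psi}
\cL[\psi]+a\psi\ge\delta\ \text{ in }\R,\qquad\psi(0)>0,\qquad\{\psi\ge0\}\text{ is compact}.
\end{equation}
\end{corollary}

\begin{proof}
Apply \eqref{eq-minus} with $k=2$, $s=0$ and $\eps<\min\{\eps_0,u(0)\}$, and take $\psi:=u-\eps$, $\delta:=\nu\eps$. The set $\{u\ge\eps\}$ is compact by Lemma \ref{lem-tail}.
\end{proof}

Note that \eqref{eq-psi} involves $f$ only through $a$.

\section{The sufficient condition: existence of a positive steady state}\label{s-ex}

\begin{proposition}\label{prop-ex}
If $\lambda_p<0$, then there is a positive steady state.
\end{proposition}

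We first deduce the proposition from the next lemma, and then prove the lemma.

\begin{lemma}\label{lem-alt}
Suppose that there is no positive steady state.
\begin{itemize}
\item[(i)] Every solution of \eqref{eq-parab} with a bounded non-negative initial datum tends to $0$ uniformly on $\R$ as $t\to\infty$.
\item[(ii)] If moreover $f(x,s)\ge a(x)s-Ks^2$ on $\R\times[0,\infty)$ for some constant $K>0$, then $\lambda_p\ge0$.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop-ex}]
The logistic non-linearity $s(a(x)-s)$ satisfies \eqref{H3} and \eqref{H4}, and it has the same $a$ and the same $\lambda_p$ as $f$. By Lemma \ref{lem-alt}(ii) it admits a positive steady state. Corollary \ref{cor-psi}, applied to this non-linearity, provides $\psi$ and $\delta$ satisfying \eqref{eq-psi}.

We now return to $f$. Outside the compact set $\{\psi\ge0\}$ we have $g(x,\kappa\psi)=a(x)$ for every $\kappa>0$. Hence $g(x,\kappa\psi)\psi\to a\psi$ uniformly on $\R$ as $\kappa\to0^+$. For $\kappa$ small we thus have $\kappa\psi\le M_0$ and
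$$
\cL[\kappa\psi]+f(x,\kappa\psi)=\kappa\big(\cL[\psi]+g(x,\kappa\psi)\psi\big)\ge0.
$$
By Lemma \ref{lem-cp}, the solution of \eqref{eq-parab} issued from $M_0$ stays above $\kappa\psi$, so it does not tend to $0$. By Lemma \ref{lem-alt}(i), a positive steady state exists.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem-alt}]
Let $z$ be the solution of \eqref{eq-parab} issued from a constant $M\ge M_0$. Then $0<z\le M$ by Lemma \ref{lem-cauchy}. Comparing $z(\cdot+h,\cdot)$ with $z$ for $h>0$, we see that $z$ is non-increasing in $t$. Set
$$
u(x):=\lim_{t\to\infty}z(t,x),\qquad\varphi_T(x):=\int_T^{T+1}z(t,x)\,dt>0.
$$
Integrating \eqref{eq-parab} over $T\le t\le T+1$ gives, in the sense of distributions in $x$,
\begin{equation}\label{eq-avg}
c\varphi_T'+\M[\varphi_T]+\int_T^{T+1}f(x,z(t,x))\,dt=z(T+1,x)-z(T,x)\le0.
\end{equation}
All terms other than $c\varphi_T'$ are continuous and $c\neq0$. Hence $\varphi_T\in C^1(\R)$ and \eqref{eq-avg} holds pointwise.

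(i) As $T\to\infty$, $\varphi_T\to u$ pointwise, and by \eqref{eq-avg} $c\varphi_T'\to-\M[u]-f(\cdot,u)$ pointwise and locally boundedly. Dominated convergence yields
$$
c\,\big(u(x)-u(0)\big)=-\int_0^x\big(\M[u](y)+f(y,u(y))\big)\,dy\quad\text{for all }x\in\R.
$$
So $u$ is continuous, hence $C^1$, and it is a steady state. It is not positive by assumption, so $u\equiv0$ by Lemma \ref{lem-cauchy}. By Dini's theorem $z(t,\cdot)\to0$ uniformly on compact sets, and by Lemma \ref{lem-tail} the convergence is uniform on $\R$. Since $M$ is arbitrarily large, (i) follows by comparison.

(ii) Let $\eta_T:=K\|z(T,\cdot)\|_\infty$. For $t\ge T$ we have $f(x,z)\ge(a-\eta_T)z$, so \eqref{eq-avg} gives
$$
\cL[\varphi_T]+a\varphi_T-\eta_T\varphi_T\le0\quad\text{in }\R.
$$
Thus $\lambda_p\ge-\eta_T$ by \eqref{eq-lp}, and $\eta_T\to0$ by (i).
\end{proof}

\begin{remark}
If $\partial_sf(x,\cdot)$ is Lipschitz uniformly in $x$, which is hypothesis (H5) of \cite{Cov}, then (ii) applies to $f$ itself and already contains Proposition \ref{prop-ex}. The passage through the logistic equation serves only to avoid that hypothesis.
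\end{remark}

\section{The necessary condition: non-existence when $\lambda_p\ge0$}\label{s-nonex}

\begin{proposition}\label{prop-nonex}
If there is a positive steady state, then $\lambda_p<0$.
\end{proposition}

\begin{proof}
Take $\psi$ and $\delta$ from Corollary \ref{cor-psi}, and let $(\lambda,\varphi)$ be any pair admissible in \eqref{eq-lp}. By \eqref{eq-psi}, the quotient $\psi/\varphi$ attains a positive maximum $\tau$ at some point $x_0$. The function $w:=\tau\varphi-\psi$ is non-negative, and $w(x_0)=w'(x_0)=0$. Therefore
$$
0\le J\star w(x_0)=\big(\cL[w]+aw\big)(x_0)\le-\lambda\tau\varphi(x_0)-\delta=-\lambda\psi(x_0)-\delta.
$$
Since $0<\psi(x_0)\le\|\psi\|_\infty$, we get $\lambda\le-\delta/\|\psi\|_\infty$. This bound does not depend on $(\lambda,\varphi)$, so $\lambda_p\le-\delta/\|\psi\|_\infty<0$.
\end{proof}

\begin{remark}\label{rem-unbounded}
Unbounded positive solutions of \eqref{eq-stat} may exist when $\lambda_p>0$. Let $J$ have compact support, let $c>0$, and choose $\alpha>0$ so large that $\mu:=c\alpha+\int_\R J(y)e^{-\alpha y}\,dy-1>1$. Then $e^{\alpha x}$ solves \eqref{eq-stat} for
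$$
f(x,s)=s\Big(\frac1{1+s}-\frac1{1+e^{\alpha x}}-\mu\Big).
$$
This $f$ satisfies \eqref{H3} and \eqref{H4}, and the test function $\varphi\equiv1$ gives $\lambda_p\ge\mu-1>0$.
\end{remark}

\section{Long time behaviour and uniqueness}\label{s-long}

\begin{proposition}\label{prop-conv}
Let $u$ be a positive steady state, and let $V$ be the solution of \eqref{eq-parab} with a bounded continuous initial datum $u_0\ge0$, $u_0\not\equiv0$. Then $\|V(t,\cdot)-u\|_\infty\to0$ as $t\to\infty$.
\end{proposition}

\begin{proof}
Replacing $u_0$ by $V(1,\cdot)$, we may assume by Lemma \ref{lem-cauchy} that $u_0>0$. Fix $k>1$ and $0<\eps\le\eps_0$, with $\eps_0$ given by Lemma \ref{lem-key}. For $C>0$ define
$$
\sigma:=\frac{\nu\eps}{\|u\|_\infty+\eps},\qquad\theta(t):=k+Ce^{-\sigma t},\qquad W^+:=\theta\,(u+\eps),\qquad W^-:=\frac{u-\eps}{\theta}.
$$
Since $|\theta'|\le\sigma\theta$, we have $|\partial_tW^+|\le\nu\eps\theta$ and $|\partial_tW^-|\le\nu\eps/\theta$. Since $\theta\ge k$, we have $W^+\ge ku$ and $W^-\le u/k$. We may therefore use \eqref{eq-plus} with $s=W^+$ and \eqref{eq-minus} with $s=W^-$. Multiplying these inequalities by $\theta$ and $1/\theta$ respectively, we obtain
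\begin{align*}
\cL[W^+]+f(x,W^+)&\le-\nu\eps\theta\le\partial_tW^+,\\
\cL[W^-]+f(x,W^-)&\ge\nu\eps/\theta\ge\partial_tW^-.
\end{align*}
So $W^+$ is a super-solution and $W^-$ is a sub-solution of \eqref{eq-parab}, whatever the value of $C$.

At $t=0$ we have $W^+\ge C\eps$ and $W^-\le\|u\|_\infty/C$. Moreover, $W^-<0$ outside the set $\{u\ge\eps\}$, which is compact by Lemma \ref{lem-tail} and on which $u_0$ is therefore bounded away from $0$. Hence $W^-(0,\cdot)\le u_0\le W^+(0,\cdot)$ for $C$ large, and Lemma \ref{lem-cp} gives
$$
\frac{u(x)-\eps}{\theta(t)}\le V(t,x)\le\theta(t)\big(u(x)+\eps\big)\quad\text{for all }t\ge0,\ x\in\R.
$$
As $\theta(t)\to k$, it follows that
$$
\limsup_{t\to\infty}\|V(t,\cdot)-u\|_\infty\le(k-1)\|u\|_\infty+k\eps.
$$
We conclude by letting $\eps\to0$ and then $k\to1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}]
By Propositions \ref{prop-ex} and \ref{prop-nonex}, a positive steady state $u$ exists if and only if $\lambda_p<0$. Any steady state $v\not\equiv0$ is a time-independent solution of \eqref{eq-parab}, so Proposition \ref{prop-conv} with $u_0=v$ gives $v=u$. Finally, $U(t,x)=V(t,x-ct)$, so the long time behaviour is given by Lemma \ref{lem-alt}(i) when $\lambda_p\ge0$ and by Proposition \ref{prop-conv} when $\lambda_p<0$.
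\end{proof}

\end{document}
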